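# Echoes and Poincaré recurrences in a one-dimensional asymmetric double-well potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a particle that has tunneled out of the narrow well of a 1d asymmetric double-well potential, we find when the survival probability first returns to a given value $p$. We work with the Schrödinger equation in the incoherent regime $\Lambda=\Gamma T/4\gg1$, where $\Gamma$ is the decay rate and $T$ is the period of motion in the wide well. There is a sharp threshold at $p=4/e^2$. Below it the return takes one period. Above it the return takes longer than any power of $\Lambda$, for every detuning of the wells. If the wide well carries white-noise disorder, which may be as weak as any inverse power of $\Lambda$, the first return occurs at $\Gamma t=\exp[(J(p)+o(1))\Lambda]$ with probability tending to one. The function $J$ is explicit and does not depend on the barrier or on the disorder. Without disorder, the same exponent gives the fraction of time spent above $p$, for a generic boundary condition.

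## I. Introduction

Tunneling in a closed system can imitate irreversible decay only for a finite time. Benderskii and Kats [1] studied this for a particle initially localized in the left (L) well of an asymmetric double well. Their semiclassical and numerical analysis shows a crossover governed by one parameter $\Lambda$, the decay rate times the density of states of the right (R) well. The survival probability $P(t)$ oscillates for $\Lambda\ll1$. For $\Lambda\gg1$ it decays exponentially, and they estimate the recurrence time by the period $T$ of the R-well.

Later progress rests on the model of one level coupled to an equidistant ladder [2]. Its exact solution is a train of echoes given by Laguerre polynomials [3–5]. After about $\Lambda$ periods the echoes overlap, and the computed evolution looks stochastic [4]. The series then has many terms of comparable size, and it does not tell when $P(t)$ becomes large again.

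That it must do so follows from the quantum recurrence theorem [6]. Most quantitative results concern averages over infinite time. They follow Kac [7] and assume that the levels obey no rational relations. Examples are the Gaussian formula of Campos Venuti [8], the estimates in [9], and the large deviation analysis of Cao and Kurchan [10]. Such averages do not locate the *first* return. For that time, Kotowski and Oszmaniec [11] proved an upper bound $(C/\epsilon)^d$, for $d$ levels and accuracy $\epsilon$. They also proved a lower bound of the same form, with another constant, for small $\epsilon$ and independent random levels.

Our aim is the exact exponent of the first return, at every fixed accuracy, for the double-well Hamiltonian itself. We assume neither equidistant nor independent levels.

Section II sets up the model and its quantization rule. Section III gives three theorems on the survival probability, and Section IV discusses their scope. The proofs are collected in the Appendix.

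## II. Double-well potential with a wide right well

Let

$$H=-\frac{d^2}{dX^2}+\gamma^2V(X),\qquad X\le L,\qquad \gamma\gg1. \tag{1}$$

The fixed smooth function $V$ tends to $+\infty$ as $X\to-\infty$ and vanishes for $X\ge0$. The L-well is a nondegenerate minimum $V(X_0)=V_0>0$. The barrier ends at a point $X_2\in(X_0,0)$. That is, $V>V_0$ for $X<X_2$, $X\ne X_0$, and $V<V_0$ for $X>X_2$. The R-well thus has a flat floor of length $L$, closed by a wall.

We use this form in place of the quartic polynomial of [1]. The two wells of a quartic have equal periods at equal energy [12], so a quartic cannot make the R-levels dense relative to the L-levels.

The initial state $\Psi_0$ is a fixed level of the L-well. Precisely, it is the normalized eigenfunction with a fixed quantum number on $X\le X_1$ that vanishes at $X_1$. Here $X_1<X_2$ is a fixed point close to $X_2$. Any state at distance $o(1)$ from $\Psi_0$ gives the same results, since it changes $P(t)$ by $o(1)$ uniformly in time.

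The spectrum is found in three steps.

- **L-well.** The solution of energy $k^2$ that decays at $-\infty$ equals $\chi_k=\sin(kX+\delta(k))$ on the floor. There are $k_0\asymp\gamma$ and an exponentially small $\kappa>0$ such that, for $k=k_0+\kappa x$ and $\gamma\to\infty$,

$$\delta(k)-\delta(k_0)\to\arctan x,\qquad 2\kappa\langle\chi_k|\Psi_0\rangle^2\to\frac1{1+x^2}. \tag{2}$$

  These are the Breit–Wigner formulas (Appendix, part 1). The first holds locally uniformly in the strip $|\mathrm{Im}\,x|<1$, hence with all derivatives. The second holds uniformly for bounded real $x$.

- **R-well.** We allow any reflecting wall, $k_0\cos\theta\,\Psi(L)+\sin\theta\,\Psi'(L)=0$ with $0\le\theta<\pi$. This selects the solution $\sin(k(L-X)+\theta(k))$, where $\theta(k)=\arg(k_0\cos\theta+ik\sin\theta)$.

- **Matching.** The exact quantization rule is $kL+\delta(k)+\theta(k)\in\pi\mathbb Z$.

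The decay rate, the period, and two dimensionless parameters are

$$\Gamma=4k_0\kappa,\qquad T=\frac L{k_0},\qquad \Lambda=\kappa L=\frac{\Gamma T}4,\qquad \mu=\frac{\kappa}{2k_0}.$$

Up to a numerical factor, $\Lambda$ is the parameter of [1]. The quantization rule becomes

$$\Lambda x_m+\phi(x_m)=\pi(m+\alpha),\qquad \phi(x)\to\arctan x. \tag{3}$$

Here $\phi$ is the increment of $\delta(k)+\theta(k)$ from $k_0$, and $\alpha\in[0,1)$ is the detuning.

Differentiating the Schrödinger equation in $k$ gives $\int_{-\infty}^0\chi_k^2\,dX=\delta'/2-\sin(2\delta)/4k$. Hence $2\kappa\|\chi_k\|^2=\Lambda+\phi'+O(\mu)$. For bounded $x_m$, the weight of level $m$ in $\Psi_0$ is therefore

$$\frac{1+o(1)}{1+\Lambda(1+x_m^2)}. \tag{4}$$

At fixed $\Lambda$, the limits of (3) and (4) are the levels and weights of the ladder model [2], so they contain the crossover of [1]. For $\Lambda\ll1$ and $\alpha=1/2$ they give the doublet $x\simeq\pm\Lambda^{-1/2}$. For $\Lambda\gg1$, half of the weight is carried by about $2\Lambda/\pi$ levels. The number of strongly mixed levels is thus of order $\Lambda$, rather than the $\sqrt\Lambda$ estimated in [1].

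From now on, limits are taken along any sequence of models with

$$\gamma\to\infty,\qquad\Lambda\to\infty,\qquad\mu\Lambda\to0.$$

The last condition says that the emitted wave packet does not spread during one period. It is mild, because $\mu$ is exponentially small.

## III. Survival probability

Let $P(t)=|\langle\Psi_0|e^{-iHt}|\Psi_0\rangle|^2$ and $\tau=\Gamma t/2$, so that one period is $\tau=2\Lambda$. Fix a large $R$ and keep the $N\asymp\Lambda$ levels with $|x_m|\le R$:

$$S(\tau)=\sum_m w_me^{-i\tau\epsilon_m},\qquad w_m=\frac1{\Lambda(1+x_m^2)},\qquad \epsilon_m=x_m+\mu x_m^2. \tag{5}$$

The $\epsilon_m$ are the exact energies, rescaled. All weights add up to one, so (3) and (4) give

$$\Big|\sqrt{P(t)}-|S(\tau)|\Big|\le d_R+o(1),\qquad d_R=1-\frac2\pi\arctan R, \tag{6}$$

uniformly for all times.

For fixed $0<p<1$, let $t_{\rm rec}(p)$ be the first time after $\Gamma^{-1}\ln(2/p)$ at which $P\ge p$. The delay only excludes the initial decay.

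**Theorem 1.** *The following holds for arbitrary $\alpha$ and $\theta$.*

*(a) For fixed $j\ge0$ and $\tau=2j\Lambda+s$, uniformly in $|s|\le\Lambda$,*

$$P(t)=a_j(s)^2+o(1),\qquad a_j(s)=\int_{-\infty}^\infty\frac{e^{-isx+2ij\arctan x}}{\pi(1+x^2)}\,dx. \tag{7}$$

*Here $a_0=e^{-|s|}$, $\max|a_1|=2/e$, and $\max|a_j|\le 8/11<2/e$ for $j\ge2$.*

*(b) If $t/T\to\infty$ and $\Gamma t\le\Lambda^D$ for some fixed $D$, then $P(t)\to0$.*

*Consequently $t_{\rm rec}(p)=T+O(1/\Gamma)$ for $p<4/e^2$. For $p>4/e^2$, $\Gamma t_{\rm rec}(p)$ grows faster than every power of $\Lambda$.*

Formula (7) is the known echo train [3,4], obtained here for the Hamiltonian (1). Part (b) goes beyond it. The overlapping echoes never rebuild a finite fraction of the initial state in polynomial time.

Longer times are governed by the function

$$J(p)=\sup_{s\ge0}\big[s\sqrt p-K(s)\big],\qquad K(s)=\frac1\pi\int_{-\infty}^{\infty}\ln I_0\Big(\frac s{1+x^2}\Big)dx, \tag{8}$$

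where $I_0$ is the modified Bessel function.

**Theorem 2.** *For each $\gamma$ and $L$, and all $\theta$ outside a countable set, the eigenvalues of $H$ are rationally independent. For such $\theta$, the upper and lower densities of the set $\{t\ge0:P(t)\ge p\}$ both equal $\exp[-(J(p)+o(1))\Lambda]$.*

To locate the first return, we add to the floor the white-noise potential $\sigma\dot B(L-X)$, where $B$ is a standard Brownian motion [13]. Its dimensionless strength is $\nu=\sigma\sqrt L/k_0$. This is the order of the level shifts in units of the level spacing. Let $t^*(p)$ be the first time after $\Lambda T$ at which $P\ge p$.

**Theorem 3.** *Let $\Lambda^{-D}\le\nu\le\Lambda^{-4}$ for some fixed $D$, with $\alpha$ and $\theta$ arbitrary. Then, for every $0<p<1$,*

$$\frac{\ln\Gamma t^*(p)}{\Lambda}\longrightarrow J(p)\quad\text{in probability}. \tag{9}$$

*With probability tending to one, $t_{\rm rec}(p)=t^*(p)$ if $p>4/e^2$, and $t_{\rm rec}(p)=T+O(1/\Gamma)$ if $p<4/e^2$.*

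Such weak disorder needs a polynomially long time to randomize the phases. Theorem 1(b) excludes a return during that time, and this is why $D$ may be arbitrarily large.

The two ends of $J$ are explicit. From $\ln I_0(z)=z^2/4-z^4/64+\dots$ we get $K=s^2/8-5s^4/1024+\dots$. For large $s$, the substitution $x=u\sqrt s$ and monotone convergence give $s-K(s)\sim c_0\sqrt s$, with

$$c_0=\frac1\pi\int_0^\infty\frac{z-\ln I_0(z)}{z^{3/2}}\,dz.$$

Therefore

$$J(p)=2p+\tfrac54p^2+O(p^3)\quad(p\to0),\qquad J(p)\sim\frac{c_0^2}{2(1-p)}\quad(p\to1). \tag{10}$$

For Lorentzian weights, the Gaussian formula of [8] gives the exponent $2p$. Since $\ln I_0(z)<z^2/4$, the true exponent is larger for every $p$. The effective-support bound of [11] gives an exponent of order $(1-p)^{-1}|\ln(1-p)|$ near $p=1$. Equation (10) removes the logarithm and fixes the constant.

## IV. Conclusion

The incoherent side of the crossover found in [1] has two recurrence times. The period $T$ is the correct one for $p<4/e^2\simeq0.54$. A return to any higher probability takes longer than any power of $\Lambda$. In a weakly disordered well it takes an exponentially long time, with exponent (8). The shape of the L-well and of the barrier enters only through $\Gamma$.

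Some ingredients are borrowed. The echo profiles come from [3,4]. The replacement of time averages by random phases goes back to Kac [7], and a Bessel rate function for the infinite-time distribution appears in [10]. The new results are the absence of returns at all polynomial times and the exact first-return exponent. The independence properties behind Theorems 2 and 3 are also proved here from the Schrödinger equation.

For a perfectly clean well we have not proved (9). There Theorem 1 gives a superpolynomial lower bound, and Dirichlet's approximation theorem applied to (5) gives $\Gamma t_{\rm rec}\le e^{C(p)\Lambda}$. Curved floors and disorder stronger than $\Lambda^{-4}$ are not treated.

## Appendix

Constants may depend on $V$, the initial level, $R$ and $D$.

### 1. The resonance

Let $q^2$ be the energy of $\Psi_0$ on $X\le X_1$, and let $g=\Psi_0'(X_1)^2$. We use two standard facts about a single nondegenerate well [14]. By the harmonic approximation, $q^2=\gamma^2V_0+O(\gamma)$, and the other levels are at least $c_1\gamma$ away. By Agmon's estimate, $g\le e^{-c\gamma}$ for large $\gamma$, with $c>0$ independent of $X_1$ near $X_2$. Put $M=e^{c\gamma/10}$.

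Let $v_k$ be the solution decaying at $-\infty$ with $v_k(X_1)=1$. Green's identity gives $(q^2-k^2)\langle v_k|\Psi_0\rangle=-\Psi_0'(X_1)$ for real $k$. Hence

$$-v_k'(X_1)=\frac g{q^2-k^2}+r(k),$$

with $r$ regular at $q$ and real for real $k$. On the circle $|k^2-q^2|=c_1\gamma/2$, the resolvent bound and the differential equation bound $v_k'(X_1)$ by a power of $\gamma$. By the maximum principle, $r$ obeys such a bound inside the circle.

Let $f_k$ be the solution equal to $e^{ikX}$ for $X\ge0$, and take $|k-q|\le1/M$. On $[2X_2-X_1,0]$, the quantity $|f_k'|^2+\gamma^2(V_0-V)|f_k|^2$ has a bounded logarithmic derivative. On $[X_1,2X_2-X_1]$, the solution grows by at most $e^{C\gamma(X_2-X_1)}$. So, for $X_1$ close enough to $X_2$, both $f_k(X_1)$ and

$$b(k)=f_k'(X_1)+r(k)f_k(X_1)$$

are bounded by $M$ in this disc.

The Wronskian of $(q^2-k^2)v_k$ and $f_k$ is

$$F(k)=-(k+q)\,b(k)\,[k-q-g\Sigma(k)],\qquad \Sigma=\frac{f_k(X_1)}{(k+q)b(k)}.$$

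For real $k$, evaluating it on the floor gives $\delta=-\arg F$ modulo $\pi$ and $\langle\chi_k|\Psi_0\rangle^2=gk^2/|F|^2$.

Flux conservation gives $\mathrm{Im}[\overline{f_q(X_1)}\,b(q)]=q\ge1$. Thus $|b(q)|\ge1/M$ and $\mathrm{Im}\,\Sigma(q)=-1/(2|b(q)|^2)$. By Cauchy's estimates, $\Sigma=O(M^2)$ and $\Sigma'=O(M^5)$ for $|k-q|\le M^{-3}/8$.

Define $k_0-i\kappa=q+g\Sigma(q)$, so that $\kappa=g/(2|b(q)|^2)\ge g/(2M^2)$. For bounded complex $x$ we have $k-q=O(gM^2)$, and

$$g|\Sigma(k)-\Sigma(q)|=O(\kappa gM^9)=o(\kappa).$$

Therefore $F=-2qb(q)\kappa\,(x+i+o(1))$. Together with $e^{2i\delta}=\overline{F(\bar k)}/F(k)$, this proves (2).

### 2. Proof of Theorem 1

*Echo profiles.* For $\tau=O(\Lambda)$, the term $\tau\mu x_m^2$ in (5) is $o(1)$. Let $\omega$ be smooth, compactly supported, and close in $L^1$ to $1/\pi(1+x^2)$. Replacing the weights by $\pi\omega(x_m)/(\Lambda+\phi'(x_m))$ causes an arbitrarily small error. Poisson summation and (3) then turn the sum into

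$$\sum_{n\in\mathbb Z}e^{-2\pi in\alpha}\int\omega(x)\,e^{i(2n\Lambda-\tau)x+2in\phi(x)}dx.$$

For $n\ne j$ we have $|2n\Lambda-\tau|\ge\Lambda|n-j|$. Two integrations by parts bound such a term by $C\Lambda^{-2}(n-j)^{-2}$. The term $n=j$ gives (7).

*Echo heights.* The $a_j$ are Bateman's functions. Their bounds were studied by Koepf and Schmersau [15] in connection with Krzyż's conjecture on the constant $2/e$. We give a direct argument.

The substitution $z=(1-ix)/(1+ix)$ shows that $a_j(s)=0$ for $j\ge1$, $s\le0$, and that

$$\sum_{j\ge0}a_j(s)z^j=\exp\Big(-s\,\frac{1-z}{1+z}\Big),\qquad s\ge0.$$

Thus $a_1=2se^{-s}$ and $a_2=2s(s-1)e^{-s}$. Differentiation gives

$$(j+1)a_{j+1}+(j-1)a_{j-1}=2(s-j)a_j,\qquad (j+1)a_{j+1}-(j-1)a_{j-1}=-2sa_j'.$$

The generating function has modulus one on the unit circle. Integrating it against $z^{-j}(1\pm\mathrm{Re}\,z^l)$ gives

$$|a_j|+\tfrac12|a_{j+l}+a_{j-l}|\le1. \tag{A1}$$

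Let $j\ge2$, let $s$ maximize $|a_j|$, and put $d=s-j$. Then $(j\pm1)a_{j\pm1}=d\,a_j$. If $|d|\ge3(j^2-1)/(8j)$, then (A1) with $l=1$ gives $|a_j|\le8/11$. This covers $j=2$, where $s=(3\pm\sqrt5)/2$.

Otherwise $j\ge3$ and $2|d|\le j-1$. The recurrence gives

$$(j\pm2)a_{j\pm2}=-\Big[j-\frac{2d(d\mp1)}{j\pm1}\Big]a_j,$$

and both brackets are at least $j-1-|d|>0$. Hence

$$\tfrac12|a_{j+2}+a_{j-2}|\ge\frac{5j^2-8j+3}{8(j^2-4)}|a_j|\ge\tfrac38|a_j|.$$

Now (A1) with $l=2$ gives $|a_j|\le8/11$.

*Polynomial times.* We use van der Corput's test ([16], Theorem 5.13). If $|f^{(j)}|\asymp\lambda$ on an interval of length $n$, then

$$\Big|\sum_m e^{if(m)}\Big|\le C\Big(n\lambda^{1/(2^j-2)}+n^{1-2^{2-j}}\lambda^{-1/(2^j-2)}\Big).$$

For fixed $j\ge3$, the right side is $o(n)$ whenever $\lambda\to0$ and $\lambda n^3\to\infty$.

Let $x(u)$ be the inverse of $u=x+\phi(x)/\Lambda$, and let $u_m=\pi(m+\alpha)/\Lambda$. Then, exactly,

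$$\epsilon_m=u_m+\mu u_m^2-\frac{h(u_m)}\Lambda,\qquad h(u)=\phi(x(u))\,[1+\mu(u+x(u))].$$

Here $h\to\arctan$ with all derivatives. So for $j\ge3$,

$$\frac{d^j(\tau\epsilon_m)}{dm^j}=-\pi^j\lambda\,[\arctan^{(j)}u_m+o(1)],\qquad\lambda=\tau\Lambda^{-j-1}.$$

Choose the least $j\ge3$ with $\tau\le\Lambda^j$. Only finitely many values of $j$ occur. Since $\tau/\Lambda\to\infty$, we have $\lambda\to0$ and $\lambda\Lambda^3\to\infty$.

The function $\arctan^{(j)}$ has finitely many zeros. Approximate $\Lambda w_m$ by a fixed step function of $u_m$ that vanishes near them. This changes $S$ by an arbitrarily small amount, and the test applies on each step. Hence $S(\tau)\to0$ for every $R$, and (6) proves (b).

Any sequence of polynomially bounded times has a subsequence covered by (a) or by (b). This gives the statements about $t_{\rm rec}$. ∎

### 3. Random phases and proof of Theorem 2

Define $K_R$ and $J_R$ by (8), with the integral restricted to $[-R,R]$. Let $\hat S=\sum w_me^{i\varphi_m}$ with independent uniform phases, viewed as a vector in $\mathbb R^2$. Then

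$$\frac1\Lambda\ln\mathbb E\,e^{\Lambda\mathbf s\cdot\hat S}=\frac1\Lambda\sum_m\ln I_0\Big(\frac{|\mathbf s|}{1+x_m^2}\Big)\to K_R(|\mathbf s|).$$

The limit is finite and differentiable everywhere. By the Gärtner–Ellis theorem ([17], Theorem 2.3.6), $\hat S$ obeys a large deviation principle whose rate is the Legendre transform of this limit. Since $K_R'$ increases from $0$ to $1-d_R$, the function $J_R(a^2)$ is continuous and increasing for $0<a<1-d_R$. In that range,

$$\mathrm{Prob}(|\hat S|\ge a)=\exp[-(J_R(a^2)+o(1))\Lambda], \tag{A2}$$

and the same holds for $|\hat S|>a$. As $R\to\infty$, $K_R$ increases to $K$ and the maximizing $s$ decreases. Hence $J_R\to J$ locally uniformly on $(0,1)$.

Next, let $\vartheta(E)$ be the Prüfer angle at the wall, $\cot\vartheta=\Psi'(L)/(k_0\Psi(L))$, of the solution decaying at $-\infty$. By Sturm theory it is analytic, has positive derivative, and maps $\mathbb R$ onto $(0,\infty)$. If $\mathcal E$ is its inverse, the eigenvalues are $\mathcal E(\pi l-\theta)$ for $l\ge1$.

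Suppose that a nontrivial finite integer relation $\sum n_l\,\mathcal E(\pi l-\theta)=0$ holds for uncountably many $\theta$. By analyticity it holds for all $\theta<\pi l_0$, where $l_0$ is the least index with $n_l\ne0$. As $\theta\to\pi l_0$, exactly one term diverges, which is a contradiction. There are countably many possible relations, so only countably many $\theta$ are exceptional.

For all other $\theta$, Weyl's theorem equidistributes the phases in (5), after multiplication of $S$ by the common factor $e^{-ik_0^2t}$. Now (6) and (A2), followed by $R\to\infty$, prove Theorem 2. ∎

### 4. First return for independently shifted levels

Put $\rho=\nu/(\sqrt8\,\Lambda)$ and $S_\zeta(\tau)=\sum w_me^{-i\tau(\epsilon_m+\rho\zeta_m)}$.

**Lemma 1.** *Let the $\zeta_m$ be independent standard Gaussians, and let $0<a<1-d_R$. The first $\tau\ge2\Lambda^2$ with $|S_\zeta(\tau)|\ge a$ satisfies $\Lambda^{-1}\ln\tau\to J_R(a^2)$ in probability.*

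*Proof.* Fix $c>0$ and let $\tau_1=\Lambda/\rho$. This time lies between $2\Lambda^2$ and a fixed power of $\Lambda$. For $\tau\ge\tau_1$, each phase modulo $2\pi$ has density $(1+O(e^{-\Lambda^2/2}))/2\pi$. The joint density is therefore uniform up to a factor $1+o(1)$.

*Lower bound.* Choose $0<a'<a$ with $J_R(a'^2)>J_R(a^2)-c/2$. With probability tending to one, $|dS_\zeta/d\tau|\le R+1$ for all $\tau$. It then suffices to exclude $|S_\zeta|\ge a'$ on a grid of fixed step $(a-a')/(R+1)$.

For $2\Lambda^2\le\tau\le\tau_1$, we have $\mathbb ES_\zeta=e^{-\rho^2\tau^2/2}S(\tau)$, which tends to zero uniformly by part 2. Since $\sum w_m^2=O(1/\Lambda)$, Hoeffding's inequality bounds the probability at each grid point by $4e^{-c'\Lambda}$, with $c'>0$. There are only polynomially many such points.

For $\tau\ge\tau_1$, apply (A2) at each grid point. A union bound excludes a return before $\exp[(J_R(a^2)-c)\Lambda]$.

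*Upper bound.* Choose $a''\in(a,1-d_R)$ with $J_R(a''^2)<J_R(a^2)+c/2$, and an integer $Q>2\pi/(a''-a)$. Divide each circle into $Q$ equal arcs. Let $\mathcal B$ be the union of the product cells that meet $\{|\hat S|\ge a''\}$. Then $|\hat S|\ge a$ on $\mathcal B$. By (A2), its normalized volume obeys $v\ge\exp[-(J_R(a^2)+c/2)\Lambda]$.

Up to an error $o(1)$ in probability, the phase vector $\varphi$ at time $\tau_1$ is uniform. At time $n\tau_1$ it equals $n\varphi$. Let $\mathcal N$ count the integers $1\le n\le n_1=\lceil\Lambda^5/v\rceil$ with $n\varphi\in\mathcal B$. Then $\mathbb E\mathcal N=n_1v\ge\Lambda^5$.

Write $n/n'=l/l'$ in lowest terms. The $r$-th Fourier coefficient of an arc is at most $1/(\pi|r|)$. So, by Parseval's identity, the probability that $n\varphi_m$ and $n'\varphi_m$ lie in two given arcs is at most $Q^{-2}+1/(3ll')$. For $ll'>\Lambda^2$ this gives

$$\mathrm{Prob}(n\varphi\in\mathcal B,\ n'\varphi\in\mathcal B)\le v^2(1+Q^2\Lambda^{-2})^N=(1+o(1))v^2.$$

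There are at most $\Lambda^4n_1$ other pairs, each of probability at most $v$. Hence

$$\mathbb E\mathcal N^2\le(1+o(1))(\mathbb E\mathcal N)^2+\Lambda^4\,\mathbb E\mathcal N=(1+o(1))(\mathbb E\mathcal N)^2.$$

By Chebyshev's inequality, $\mathcal N>0$ with probability tending to one. Finally, $n_1\tau_1\le\exp[(J_R(a^2)+c)\Lambda]$ for large $\Lambda$. ∎

### 5. Levels of the disordered well

The true level shifts are correlated and nonlinear in the noise. At exponentially long times even their small nonlinear parts affect the phases. We therefore compare probability laws.

**Lemma 2.** *With probability tending to one, the disordered well has levels $\epsilon_m+\rho(\bar\zeta+\zeta_m)=\epsilon_m+O(\nu)$ with weights $(1+o(1))w_m$, where $\bar\zeta$ is common to all $m$. Any sequence of Borel sets whose standard Gaussian measure tends to zero contains $\zeta$ with probability tending to zero.*

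*Proof. Step 1: the transfer matrix.* Put $y=L-X$, $\Theta=ky+\theta(k)$, $k_m=k_0+\kappa x_m$ and $\eta=\nu\Lambda$. On the floor, write a solution as

$$u=c_1\sin\Theta+c_2\cos\Theta,\qquad u_y=k(c_1\cos\Theta-c_2\sin\Theta).$$

The transfer matrix of $(c_1,c_2)$ is holomorphic in $k$ and obeys the Itô equation

$$dY=\frac\sigma k\,\Omega Y\,dB,\qquad Y(0)=1,\qquad \Omega=\begin{pmatrix}\sin\Theta\cos\Theta&\cos^2\Theta\\-\sin^2\Theta&-\sin\Theta\cos\Theta\end{pmatrix}.$$

For $|k-k_m|\le2/L$ the matrix $\Omega$ is bounded. The Itô isometry and the inequalities of Doob and Gronwall give

$$\mathbb E\sup_y\|Y-1\|^2\le C\nu^2,\qquad \mathbb E\Big\|Y(L)-1-\frac\sigma k\int_0^L\Omega\,dB\Big\|^2\le C\nu^4.$$

Both random quantities are subharmonic in $k$. The same bounds therefore hold for their suprema over each disc $|k-k_m|\le1/L$. There are $O(\Lambda)$ discs. By Markov's inequality, on an event $\mathcal G$ of probability $1-O(1/\Lambda)$,

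$$Y(y)=1+O(\eta),\qquad Y(L)=1+\frac\sigma k\int_0^L\Omega\,dB+O(\eta^2) \tag{A3}$$

in all the discs.

On $\mathcal G$, (A3) remains true when $dB$ is replaced by $dB+f\,dy$, for any complex $f$ with $\|f\|_2\le6\Lambda$. Indeed, the new matrix is $Y\tilde Y$, where $\tilde Y'=(\sigma/k)fY^{-1}\Omega Y\tilde Y$, and $\sigma\|f\|_1/|k|=O(\eta)$.

*Step 2: the shifts.* The wall selects $(c_1,c_2)=(1,0)$ at $y=0$. At $y=L$ this solution has acquired the phase

$$\psi=\arctan\frac{c_2}{c_1}=-\frac\sigma k\int_0^L\sin^2\Theta\,dB+O(\eta^2)=O(\eta).$$

This phase is added to the left side of (3). By Rouché's theorem there is exactly one root $\tilde x_m$ within $1/(2\Lambda)$ of $x_m$, and it is real for real noise. Cauchy's estimate gives $\partial_x\psi=O(\Lambda\eta)$, so

$$\tilde x_m-x_m=-\frac{\psi(k_m)+O(\eta^2)}{\Lambda+\phi'(x_m)}=O(\nu).$$

By (A3), the norm of the eigenfunction on the floor changes by a factor $1+o(1)$. With (2), this gives the stated weights.

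Let $\Theta_m$ be $\Theta$ at $k=k_m$, and set

$$\beta_m=\frac\Lambda{\Lambda+\phi'(x_m)},\qquad h_m(y)=\sqrt{\frac2L}\,\big[\beta_m-1-\beta_m\cos2\Theta_m\big],\qquad \bar\zeta=\sqrt{\frac2L}\,B(L).$$

Since $d\epsilon/dx=k/k_0$, the exact shifts satisfy

$$\zeta_m=Z_m+O(\nu\Lambda^2),\qquad Z_m=\int_0^Lh_m\,dB. \tag{A4}$$

The same holds with $dB+f\,dy$ in place of $dB$, and the roots depend holomorphically on $f$.

*Step 3: the covariance.* Let $G_{mn}=\int_0^L h_mh_n\,dy$ be the covariance matrix of $Z$. We claim that, for large $\Lambda$,

$$G_{mn}=\delta_{mn}+O(1/\Lambda),\qquad G\ge\tfrac13. \tag{A5}$$

We have $G_{mn}=\beta_m\beta_nG^0_{mn}+O(\Lambda^{-2})$, where $G^0_{mn}=\frac2L\int_0^L\cos2\Theta_m\cos2\Theta_n\,dy$. Terms with the sum frequency contribute $O(1/k_0L)=O(\mu/\Lambda)$.

For $l=m-n\ne0$, write $2(\Theta_m-\Theta_n)=Ay/L+A_0$. By (3), $A=2\pi l+O(|l|/\Lambda)$ and $A_0=O(\mu|l|/\Lambda)$. The difference frequency contributes

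$$\frac{\sin(A+A_0)-\sin A_0}A=O(1/\Lambda).$$

This proves the first claim.

For the second, insert the factor $1-y/L$ into the integral defining $G^0$. This can only decrease the quadratic form. The diagonal entries become $\frac12+o(1)$. Apart from the sum-frequency terms, the other entries become

$$-\frac{\sin A_0}A+\frac{\cos A_0-\cos(A+A_0)}{A^2}=O\Big(\frac\mu\Lambda+\frac1{\Lambda^2}\Big).$$

The off-diagonal row sums thus tend to zero. Hence $G^0\ge\frac12-o(1)$, and (A5) follows.

*Step 4: removing the nonlinearity.* The process

$$B^\perp(y)=B(y)-\sum_m(G^{-1}Z)_m\int_0^yh_m\,dy'$$

is independent of $Z$. For fixed $B^\perp$, write $\zeta=\Phi(Z)$. Since $\mathbb E|Z|^2=O(\Lambda)$, we may restrict to the event $\mathcal G\cap\{|Z|\le\Lambda\}$.

Suppose that this event contains a path with the given $B^\perp$. Moving $Z$ to any complex $Z'$ with $|Z'|\le2\Lambda$ adds to that path a drift $f$ with $\|f\|_2\le\sqrt3\,|Z'-Z|\le6\Lambda$. By (A4), $\Phi$ is holomorphic in this ball and

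$$|\Phi(Z')-Z'|=O(\nu\Lambda^{5/2}).$$

Cauchy's estimate gives $\|D\Phi-1\|=O(\nu\Lambda^{3/2})$ for $|Z'|\le\Lambda$. So $\Phi$ is injective on the real ball of radius $\Lambda$, with Jacobian $1+O(\nu\Lambda^{5/2})$. The density of $Z$, evaluated at $Z'$ and at $\Phi(Z')$, differs by a factor $\exp O(\nu\Lambda^{7/2})$.

Both factors tend to one, because $\nu\le\Lambda^{-4}$. Changing variables and averaging over $B^\perp$ gives, for every Borel set $\mathcal C$,

$$\mathrm{Prob}(\zeta\in\mathcal C)\le(1+o(1))\,\mathrm{Prob}(Z\in\mathcal C)+o(1).$$

*Step 5: removing the correlations.* By (A5), the relative entropy of $Z$ with respect to the standard Gaussian law $\mathsf P_0$ is

$$\tfrac12\,\mathrm{tr}(G-1-\ln G)\le C\sum_{m,n}(G_{mn}-\delta_{mn})^2=O(1).$$

The entropy inequality then gives $\mathrm{Prob}(Z\in\mathcal C)\le C/\ln(1/\mathsf P_0(\mathcal C))$. This tends to zero with $\mathsf P_0(\mathcal C)$. ∎

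### 6. Proof of Theorem 3

The common shift $\bar\zeta$ does not affect $P$. By Lemma 2, (6) holds for the disordered well with $S_\zeta$ in place of $S$. Also by Lemma 2, the conclusion of Lemma 1 holds for the true shifts $\zeta$.

Applying it with $a=\sqrt p-2d_R$ bounds $t^*(p)$ from below. Applying it with $a=\sqrt p+2d_R$ bounds $t^*(p)$ from above. Letting $R\to\infty$ gives (9).

For $t\le\Lambda T$, the disorder changes each phase by $O(\nu\Lambda^2)=o(1)$. Theorem 1 therefore describes that whole interval, and the statements about $t_{\rm rec}$ follow. ∎
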